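\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\g}{{\bf g}}
\newcommand{\Aff}{\mathit{Aff}}

\title{Affine structures, finite graphs and non-archimedean analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Kontsevich and Soibelman which lifts a compact $K$-affine surface with focus-focus singularities to a compact non-archimedean analytic surface with a volume form. Their infinite family of colliding lines is replaced by one finite graph, chosen in advance. The gluing maps on its edges are found by successive approximation.
\end{abstract}

\section{Introduction}

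\subsection{}

Let $K$ be a non-archimedean field. A $K$-affine structure on an oriented surface $Y$ prescribes how to glue pieces of the analytic torus $({\bf G}_m^{an})^2$ by monomial maps. The result is a torus fibration $X_0\to Y$ with a volume form. Suppose that $Y$ is the complement of finitely many focus-focus singularities in a compact surface $B$. The Lifting Problem asks for a compact analytic surface over $B$ which induces the given structure on $Y$. Kontsevich and Soibelman solved it in [KS, Theorem 5]. For $B=S^2$ this is their construction of an analytic K3 surface.

Near each singular point there is an explicit local model. It differs from $X_0$ by regluing along two lines issuing from that point. In [KS] these lines are continued forever, and each collision of two lines creates infinitely many new ones. One then needs a factorization theorem in a pro-nilpotent group, convergence of infinite ordered products, and a delicate choice of a metric and a vector field which keeps all lines away from the singular points. The purpose of this paper is to prove the same theorem without any of these steps.

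\subsection{}

The mechanism is already visible on the Tate curve. Let $0<|t|<1$, and let $g$ be a Laurent series without constant term, convergent for $|z|=1$. Write $g=g_++g_-$ according to the sign of the exponent. The equation $f(z)-f(tz)=g(z)$ has the solution
$$f(z)=\sum_{k\ge 0}g_+(t^kz)-\sum_{k\ge 1}g_-(t^{-k}z)\,.$$
Each monomial is sent around the circle in the direction in which it decreases, and it dies out.

On a surface we proceed as follows. We stop the two lines just after they leave a singular point. This leaves at each loose end an error, which is a Hamiltonian of norm less than $1$ without constant term. We include the loose ends in a finite graph in $Y$ with straight edges, such that the edges at a vertex never lie in a closed half-plane. Then every non-constant monomial at a vertex decreases by a definite factor along one of these edges. We add it to the gluing map on that edge, which moves it to the next vertex and makes it smaller. The commutators created on the way are smaller too. So the error tends to zero geometrically, while the graph never changes. In particular, no correction can approach a singular point.

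\subsection{}

Several ingredients are taken from [KS]: the local model, the two initial lines with their dilogarithm Hamiltonians, regluing by symplectomorphisms whose product around each vertex is trivial, and the principle that a monomial should travel in a direction in which it decreases. Solving a deformation equation by iteration is Kuranishi's method. In mirror symmetry it was applied, Fourier mode by Fourier mode, by Chan, Leung and Ma [CLM1], following Fukaya [Fu]. What appears to be new here is that one fixed finite graph suffices, once an edge is allowed to carry an arbitrary Hamiltonian instead of a function of a single monomial.

Other approaches to reconstruction start from different data. Gross and Siebert [GS] work in any dimension, with a decomposition of $B$ into lattice polytopes and a polarization (see [Gr, Chapter 6] for surfaces). They too use infinitely many walls. In their introduction they observe that both their method and that of [KS] meet difficulties near the singularities, and they ask for a simpler treatment. The smoothing theorems of [Fr], [KN], [CLM2], [FFR] avoid walls, but they start from a degenerate variety and do not by themselves give a fibration with a prescribed $K$-affine structure. Floer-theoretic constructions, such as [Tu] and the recent [Gro], start from a symplectic manifold and work over the Novikov field.

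\subsection{}

Section 2 contains the definitions and the statement of the theorem. The local model is described in Section 3, and the graph is drawn in Section 4. In Section 5 we find the gluing maps; the key step is Theorem 2. In Section 6 we glue the surface and check its properties. From [KS] we quote only definitions, and we prove what we need about the borrowed constructions.

\section{$K$-affine structures and the Lifting Problem}

\subsection{Conventions}

The field $K$ is complete with respect to a non-trivial non-archimedean absolute value, and its residue field has characteristic zero. Thus every non-zero rational number has absolute value $1$. Analytic spaces are those of Berkovich [Be1], [Be2]. For a space $X$ over $B$ we denote by $X|_U$ the preimage of $U\subset B$. An isomorphism {\it over $U$} is one which commutes with the projections to $U$. We write $a^+=\max(a,0)$.

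Let $\xi,\eta$ be the coordinates on $({\bf G}_m^{an})^2$. Put $z^m=\xi^{m_1}\eta^{m_2}$ for $m\in\Z^2$, and
$$\pi_{can}=(\log|\xi|,\log|\eta|):({\bf G}_m^{an})^2\to\R^2\,,\qquad
\Omega_0=\frac{d\xi}{\xi}\wedge\frac{d\eta}{\eta}\,.$$
We use three standard facts of analytic geometry.

\begin{description}
\item[F1.] Analytic spaces can be glued along open subsets by isomorphisms satisfying the cocycle condition ([Be2, Section 1.3]).

\item[F2.] The map $\pi_{can}$ is proper. Analytic functions over an open rectangle $U\subset\R^2$ are the series $f=\sum c_mz^m$ such that $|c_m|\exp\langle m,p\rangle\to0$ for each $p\in U$. The Gauss norm $|f|_p=\max_m|c_m|\exp\langle m,p\rangle$ is multiplicative, and it is the maximum of $|f|$ on the fiber over $p$.

\item[F3.] A closed analytic subspace $W$ of a product of open discs and open annuli is Stein.\footnote{Shrinking the discs and annuli, one exhausts $W$ by affinoid domains $W_n$, each in the interior of the next, with ${\cal O}(W)$ dense in every ${\cal O}(W_n)$. This is the usual Stein property [Ki]. A continuous multiplicative seminorm on ${\cal O}(W)$ is then a point of some $W_n$, and the $W_n$ are cut out by inequalities on the coordinates. So $W$ is homeomorphic to the spectrum of ${\cal O}(W)$, which is the formulation used in [KS].}
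\end{description}

\subsection{Definitions}

Let $Y$ be an oriented surface with a $\Z$-affine structure, i.e. an atlas whose transition maps lie locally in $GL(2,\Z)\ltimes\R^2$.

\begin{defn}
A $K$-affine structure on $Y$ is a sheaf of abelian groups $\Aff_K$ containing the constant sheaf $K^\times$, with a homomorphism $\mu\mapsto\log|\mu|$ to the sheaf of $\Z$-affine functions. This homomorphism must extend $\log|\cdot|$ on $K^\times$, and $\mu\mapsto d\log|\mu|$ must identify $\Aff_K/K^\times$ with the sheaf of integral covectors.
\end{defn}

This is the definition of [KS, Section 7.1], written with $\log|\cdot|=-val$. We call local sections of $\Aff_K$ {\it monomials}. The sheaf is locally constant, so monomials can be continued along paths.

A {\it chart} is an open set $U\subset Y$ with two monomials $\xi,\eta$ such that $(\log|\xi|,\log|\eta|)$ is a positively oriented $\Z$-affine coordinate system on $U$. In a chart the monomials are locally the $cz^m$ with $c\in K^\times$. Two charts differ locally by an element of $SL(2,\Z)\ltimes(K^\times)^2$. This group acts on the fibration $\pi_{can}$ and preserves $\Omega_0$. Hence the spaces $\pi_{can}^{-1}(U)$ glue to the {\it canonical fibration} $X_0\to Y$, which carries the form $\Omega_0$.

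Conversely, let $\pi:X\to B$ be a continuous map from an analytic surface. A point of $B$ is {\it $\pi$-smooth} if over some neighborhood of it $\pi$ is isomorphic to the restriction of $\pi_{can}$ over an open subset of $\R^2$. Let $\Omega$ be a nowhere vanishing $2$-form such that $|\Omega/\Omega_0|$ is locally constant in these trivializations (the Constant Norm Assumption). The {\it induced} $K$-affine structure on the set of $\pi$-smooth points is by definition ([KS, Section 7.2]) the sheaf $\pi_*({\cal O}_X^\times)/\ker p_\Omega$, with the map $u\mapsto\log|u|$. Here $p_\Omega$ is defined on units of norm $1$ by
\begin{equation}\label{pomega}
p_\Omega\bigl(\lambda(1+r)\bigr)=\lambda\exp\frac{Res(\Omega\log(1+r))}{Res(\Omega)}\qquad(\lambda\in K,\ |\lambda|=1,\ |r|<1)\,,
\end{equation}
and $Res(f\Omega_0)$ is the constant term of $f$.

\subsection{Statement of the theorem}

Let $B$ be a compact oriented surface, $S\subset B$ a finite set, and $\Aff_K$ a $K$-affine structure on $Y=B\setminus S$. We make two assumptions at every $s\in S$.

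\medskip
\noindent{\bf Standard singularity.} There are continuous coordinates $(x,y)$ identifying a neighborhood $D$ of $s$ with an open disc centered at $s=(0,0)$, such that
$$\begin{array}{lll}
(x,y)&\mbox{are $\Z$-affine coordinates on}&D_1=D\setminus\{x\ge0,\ y=0\}\,,\\
(x+y^+,y)&\mbox{are $\Z$-affine coordinates on}&D_2=D\setminus\{x\le0,\ y=0\}\,.
\end{array}$$

\noindent{\bf Fixed point.} The monodromy of $\Aff_K$ around $s$, as an element of $SL(2,\Z)\ltimes(K^\times)^2$, has a fixed point in $(K^\times)^2$.

\begin{thm}[Kontsevich and Soibelman]
Under these assumptions one can find a smooth compact $K$-analytic surface $X$, a nowhere vanishing analytic $2$-form $\Omega$ on it, and a continuous proper map $\pi:X\to B$ with the following properties.
\begin{description}
\item[a)] The map $\pi$ is Stein: every point of $B$ has a fundamental system of neighborhoods with Stein preimages.
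\item[b)] The set of $\pi$-smooth points is exactly $Y$.
\item[c)] The form $\Omega$ satisfies the Constant Norm Assumption, and the induced $K$-affine structure on $Y$ is $\Aff_K$.
\end{description}
\end{thm}

\section{Local model at a singular point}

We take the discs $D$ around different points of $S$ to be disjoint. Replacing $x$ by $-x-y^+$ if necessary, we may assume that $(x,y)$ is positively oriented. The intersection $D_1\cap D_2$ consists of the two half-discs $D^\pm=\{\pm y>0\}$.

Choose monomials $\xi_1,\eta$ on $D_1$ with $d\log|\xi_1|=dx$ and $d\log|\eta|=dy$. Continue them through $D^-$ to monomials $\xi_2,\eta_2$ on $D_2$. On $D^+$ we get $(\xi_2,\eta_2)=(\lambda\xi_1\eta,\lambda'\eta)$ with $\lambda,\lambda'\in K^\times$. This substitution is the monodromy. It has a fixed point, so $\lambda'=1$ and $\eta$ is defined on all of $D\setminus\{s\}$. After replacing $\eta$ by $\lambda\eta$ we have
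\begin{equation}\label{mono}
\xi_2=\xi_1\ \mbox{ on }D^-\,,\qquad \xi_2=\xi_1\eta\ \mbox{ on }D^+\,.
\end{equation}
It follows that for some real number $x_0$
$$\log|\xi_1|=x+x_0\,,\qquad\log|\xi_2|=x+y^++x_0\,,\qquad\log|\eta|=y\,.$$
The next proposition is a version of the model in [KS, Section 8].

\begin{prp}
There are a smooth analytic surface $Z_s$, a nowhere vanishing $2$-form $\Omega_s$ on it, and a continuous proper map $Z_s\to D$ such that:
\begin{description}
\item[a)] the point $s$ has a fundamental system of neighborhoods with Stein preimages;
\item[b)] for $i=1,2$ there is an isomorphism $j_i:X_0|_{D_i}\to Z_s|_{D_i}$ over $D_i$ with $j_i^*\Omega_s=\Omega_0$;
\item[c)] over $D^\pm$ one has $j_1=j_2\circ\psi_\pm$, where $\psi_\pm^*\eta=\eta$ and $\psi_\pm^*\xi_2=\xi_2(1+\eta^{\mp1})$.
\end{description}
\end{prp}

{\it Proof.} Let $Z$ be the analytic surface $\alpha\beta=1+\theta$, $\theta\ne0$. It is an open subset of the $(\alpha,\beta)$-plane. Put $\Omega_s=\theta^{-1}d\beta\wedge d\alpha$. Define on $Z$ the continuous functions
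$$y=\log|\theta|\,,\quad a_1=\log|\alpha|+x_0\,,\quad a_2=\log|\beta|-x_0-y^+\,,\quad x=a_2^+-a_1^+\,,$$
where $a_1,a_2$ may take the value $-\infty$. We map $Z$ to $\R^2$ by $(x,y)$ and put $Z_s=Z|_D$.

We have $a_1+a_2=\log|1+\theta|-y^+\le0$, with equality if $y\ne0$. Hence
$$a_1^+=(-x)^+\,,\qquad a_2^+=x^+\,,\qquad\mbox{and }\ x=-a_1=a_2\ \mbox{ if }y\ne0\,.$$
So a bound on $(x,y)$ bounds $|\alpha|$, $|\beta|$ and $|\theta|^{\pm1}$, and the map is proper. The preimage of the neighborhood $\{|y|<\varepsilon,\ -\varepsilon<x<\varepsilon-y^+\}$ is given by
$$\bigl|\log|\theta|\bigr|<\varepsilon\,,\qquad\log|\alpha|<\varepsilon-x_0\,,\qquad\log|\beta|<\varepsilon+x_0\,.$$
It is Stein by F3. This proves a).

The preimage of the complement of the ray $\{x\ge0,\ y=0\}$ is the set where $y\ne0$ or $a_1>0$. On this set $\alpha\ne0$ and $x=-a_1$. The functions $(\alpha^{-1},\theta)$ identify $\{\alpha\ne0\}\subset Z$ with the torus. Therefore the equations $(\xi_1,\eta)=(\alpha^{-1},\theta)$ define an isomorphism $j_1$ over $D_1$. Likewise $\beta\ne0$ and $x=a_2$ on the set where $y\ne0$ or $a_2>0$, and the equations $(\xi_2,\eta)=(\beta,\theta)$ define $j_2$. Since $d\theta=\alpha\,d\beta+\beta\,d\alpha$, we have
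$$-\frac{d\alpha}{\alpha}\wedge\frac{d\theta}{\theta}=\Omega_s=\frac{d\beta}{\beta}\wedge\frac{d\theta}{\theta}\,,$$
which proves b). Finally, $\psi_\pm^*\xi_2=j_1^*\beta=\xi_1(1+\eta)$, and c) follows from (\ref{mono}). $\blacksquare$

\section{A finite graph on the surface}

By a {\it segment} we mean a closed straight segment in some chart of $Y$. Its slope is arbitrary.

\begin{prp}
There is a finite graph $\Gamma$ embedded in $B$ such that:
\begin{description}
\item[a)] each $s\in S$ is a vertex with exactly two edges, $l_s^\pm=\{x=0,\ 0\le\pm y\le\varepsilon\}$ for some $\varepsilon>0$ (we call them \emph{initial});
\item[b)] all other edges are segments in $Y$ (we call them \emph{free});
\item[c)] for each vertex $v\in Y$, the directions of the free edges issuing from $v$ do not lie in a closed half-plane of $T_vY$.
\end{description}
\end{prp}

{\it Proof.} Given an interior point of a triangle, join it to the three corners. We call the result a {\it tripod}. The directions of its legs at the center do not lie in a closed half-plane.

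For $s\in S$ take a small diamond $\Delta_s=\{|x|+|y|\le R\}\subset D$. It is the union of two triangles $T_s^\pm=\Delta_s\cap\{\pm y\ge0\}$. Both coordinate systems near $s$ are linear in $(x,y)$ on each of these triangles, so the legs of any tripod in $T_s^\pm$ are segments in $Y$. Let $I$ be the union over all $s$ of the intervals $\{|x|<R,\ y=0\}$. It is nowhere dense and contains $S$.

The complement of the interiors of the diamonds is a compact subset of $Y$. Cover it by the interiors of finitely many triangles, each lying in a chart and having its corners outside $I$. Together with the $T_s^\pm$ we get a finite family of triangles whose interiors cover $B\setminus I$, and all of whose corners lie in $B\setminus I$. For each corner choose a triangle of the family containing it in the interior, and draw the corresponding tripod.

These tripods form a compact subset of $Y$. Choose $\varepsilon<R$ so small that the edges $l_s^\pm$ do not meet it. Add the edges $l_s^\pm$, and in each $T_s^\pm$ add the tripod with center $(0,\pm\varepsilon)$. The new tripods meet the initial edges only at their centers.

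Let $\Gamma$ be the union of everything we have drawn. Its vertices are the points of $S$, the ends of legs, and the points where two legs cross transversally. There are finitely many of them, because near any point a finite union of segments is a finite union of rays. Properties a) and b) are clear. Every end of a leg is the center of a tripod, so c) holds there. It also holds where two legs cross at interior points. $\blacksquare$

\medskip
We fix $\Gamma$. We orient the initial edges in the direction of increasing $y$, and the free edges arbitrarily.

\section{Hamiltonians and symplectomorphisms}

\subsection{Lie algebras $\g(P)$}

Let $P$ be a compact convex set with non-empty interior in a chart. For a monomial $\mu$ put $\|\mu\|_P=\max_P|\mu|$. Let $A(P)$ be the Banach algebra of series $f=\sum c_mz^m$ with $\|c_mz^m\|_P\to0$, normed by $\|f\|_P=\max_m\|c_mz^m\|_P$. It does not depend on the chart, and its elements are analytic functions on $X_0$ over the interior of $P$.

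Define the Poisson bracket by $df\wedge df'=\{f,f'\}\,\Omega_0$, so that
$$\{z^m,z^n\}=(m_1n_2-m_2n_1)\,z^{m+n}\,.$$
Then $\|\{f,f'\}\|_P\le\|f\|_P\|f'\|_P$, and {\it a bracket never has a constant term}. Thus
$$\g(P)=\{h\in A(P)\ |\ \|h\|_P<1,\ \mbox{the constant term of $h$ is zero}\}$$
is a Lie algebra over $\Q$.

\begin{lmm}
For $h\in\g(P)$ there is an automorphism $\varphi_h$ of $X_0$ over the interior of $P$ such that $\varphi_h^*=\exp\{h,\cdot\}$ on $A(P)$. It preserves $\Omega_0$, and its inverse is $\varphi_{-h}$. Moreover, $\varphi_h^*$ preserves $\g(P)$, and $\varphi_h^*\mu\in\mu\exp\g(P)$ for every monomial $\mu$.
\end{lmm}

{\it Proof.} The operator $\partial=\{h,\cdot\}$ has norm less than $1$, and it is a derivation of both the product and the bracket. Hence $E=\exp\partial$ is a continuous Poisson automorphism of $A(P)$ preserving $\g(P)$.

The series $f=\mu^{-1}\partial\mu$ is obtained from $h$ by multiplying its coefficients by integers, so $f\in\g(P)$. In $A(P)[[t]]$ we have
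$$\exp(t\partial)\,\mu=\mu\exp\Bigl(\sum_{k\ge1}\frac{t^k}{k!}\,\partial^{k-1}f\Bigr)\,,$$
because both sides solve $du/dt=u\cdot\exp(t\partial)f$ with $u(0)=\mu$. The coefficients decay geometrically, so we may put $t=1$. This gives $E\mu\in\mu\exp\g(P)$.

In particular $|E\xi|=|\xi|$ and $|E\eta|=|\eta|$ at every point. So the pair $(E\xi,E\eta)$ defines an endomorphism $\varphi_h$ of $X_0$ over the interior of $P$. The equality $\varphi_h^*=E$ holds on Laurent polynomials, and hence on $A(P)$ by continuity. It follows that $\varphi_{-h}$ is inverse to $\varphi_h$. Finally, $d(E\xi)\wedge d(E\eta)=E(\{\xi,\eta\})\,\Omega_0=E\xi\cdot E\eta\cdot\Omega_0$, which means that $\varphi_h^*\Omega_0=\Omega_0$. $\blacksquare$

\medskip
The construction of $\varphi_h$ clearly commutes with shrinking $P$.

By the Campbell--Hausdorff theorem ([Se, Part I, Chapter IV]), for non-commuting variables $t_1,\dots,t_k$ one has
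$$\log(\exp t_k\cdots\exp t_1)=H(t_1,\dots,t_k)=t_1+\dots+t_k+N(t_1,\dots,t_k)\,,$$
where $N$ is a series of iterated brackets of length at least $2$ with rational coefficients. These coefficients have absolute value at most $1$. Hence for $h_i\in\g(P)$ the series $H(h_1,\dots,h_k)$ converges in $\g(P)$, its norm is at most $\max_i\|h_i\|_P$, and
\begin{equation}\label{bch}
\varphi_{h_1}\circ\dots\circ\varphi_{h_k}=\varphi_{H(h_1,\dots,h_k)}\,.
\end{equation}
If all $h_i$ and $h_i'$ have norm at most $q<1$, then, changing one entry of each bracket at a time, we get
\begin{equation}\label{lip}
\|N(h_1',\dots,h_k')-N(h_1,\dots,h_k)\|_P\le q\,\max_i\|h_i'-h_i\|_P\,.
\end{equation}

\subsection{Decay of monomials along edges}

For each vertex $v\in Y$ we choose a small compact convex neighborhood $P_v$. If $v$ is the end of $l_s^\pm$, we require that $P_v\subset D^\pm$. For a free edge $e=[v,w]$ let $P_e$ be the convex hull of $P_v\cup P_w$ in a chart containing $e$. This makes sense when $P_v$ and $P_w$ are small. We abbreviate the corresponding norms to $\|\cdot\|_v$ and $\|\cdot\|_e$. For a monomial $\mu$ the function $\log|\mu|$ is affine, so
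\begin{equation}\label{hull}
\|\mu\|_e=\max(\|\mu\|_v,\|\mu\|_w)\,.
\end{equation}

\begin{lmm}
If the sets $P_v$ are small enough, there is $q<1$ with the following property. For every vertex $v\in Y$ and every non-constant monomial $\mu$ at $v$ there is a free edge $e=[v,w]$ such that the continuation of $\mu$ along $e$ satisfies
$$\|\mu\|_w\le q\,\|\mu\|_v\,.$$
\end{lmm}

{\it Proof.} Fix a chart at $v$ and continue it along each free edge $e=[v,w]$. Let $u_e=w-v\in\R^2$. By Proposition 2c) the continuous function $m\mapsto\min_e\langle m,u_e\rangle$ is negative on the Euclidean unit circle. So it is at most $-2\delta_v$ there, for some $\delta_v>0$. For each $e$ we require that, in these coordinates, $P_w$ lie within distance $\delta_v$ of $w$. As $v$ varies, this puts finitely many conditions on each $P_w$.

Let $\mu=cz^m$ with $m\ne0$. The Euclidean length $|m|$ is at least $1$. Take the edge $e$ which minimizes $\langle m,u_e\rangle$. Then
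$$\log\|\mu\|_w\le\log|\mu|(v)+\langle m,u_e\rangle+\delta_v|m|\le\log\|\mu\|_v-\delta_v\,.$$
So $q=\max_v\exp(-\delta_v)$ has the required property. $\blacksquare$

\subsection{Hamiltonians assigned to edges}

To the initial edge $e=l_s^\pm$ we assign, once and for all, the Hamiltonian
$$h_e=\mp\sum_{k\ge1}\frac{(-1)^k}{k^2}\,\eta^{\mp k}\,.$$
It belongs to $\g(P)$ for every $P\subset D^\pm$. We have $\{h_e,\eta\}=0$ and $\{h_e,\xi_2\}=\xi_2\log(1+\eta^{\mp1})$. Therefore $\varphi_{h_e}$ is the automorphism $\psi_\pm$ of Proposition 1. We fix the sets $P_v$ and the number $q$ as in Lemma 2. Increasing $q<1$, we may assume that $\|h_e\|_v\le q$ at the end $v\in Y$ of each initial edge $e$.

Consider collections $h=(h_e)$ in which the initial edges carry these Hamiltonians, and each free edge carries some $h_e\in\g(P_e)$ with $\|h_e\|_e\le q$. We call such collections {\it admissible}. For each vertex $v\in Y$ number its edges $e_1,\dots,e_k$ counterclockwise. Put $\sigma_{v,e}=1$ if $e$ is directed away from $v$, and $\sigma_{v,e}=-1$ otherwise. The {\it error} of $h$ at $v$ is
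$$F_v(h)=H(\sigma_{v,e_1}h_{e_1},\dots,\sigma_{v,e_k}h_{e_k})=\sum_{e\ni v}\sigma_{v,e}h_e+N_v(h)\ \in\ \g(P_v)\,,$$
where $N_v(h)$ is the corresponding value of $N$.

\begin{thm}
There is an admissible collection $h$ such that $F_v(h)=0$ for all vertices $v\in Y$.
\end{thm}

{\it Proof.} Suppose that $h$ is admissible and $\|F_v(h)\|_v\le\rho\le q$ for all $v$. Each term of the series $F_v(h)$ is a non-constant monomial, so Lemma 2 assigns to it a free edge at $v$. Grouping the terms by edges, we write
$$F_v(h)=\sum_{e\ni v\ {\rm free}}f_{v,e}\,.$$
For $e=[v,w]$, Lemma 2 and (\ref{hull}) show that
$$f_{v,e}\in\g(P_e)\,,\qquad\|f_{v,e}\|_e\le\rho\,,\qquad\|f_{v,e}\|_w\le q\rho\,.$$
On every free edge $e=[v,w]$ replace $h_e$ by
$$h_e'=h_e-\sigma_{v,e}f_{v,e}-\sigma_{w,e}f_{w,e}\,.$$
The collection $h'$ is admissible, and $\|h_e'-h_e\|_e\le\rho$. Since $\sigma_{w,e}=-\sigma_{v,e}$, we have $\sigma_{v,e}(h_e'-h_e)=f_{w,e}-f_{v,e}$. So the old error at $v$ cancels, and
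$$F_v(h')=\sum_{e=[v,w]\ {\rm free}}f_{w,e}\ +\ \bigl(N_v(h')-N_v(h)\bigr)\,.$$
Each $f_{w,e}$ has norm at most $q\rho$ on $P_v$. By (\ref{lip}) the same is true of the last summand. Hence $\|F_v(h')\|_v\le q\rho$ for all $v$.

Start with $h_e=0$ on all free edges and $\rho=q$, and repeat this step. The $n$-th correction has norm at most $q^n$, so the collections converge to an admissible one. By (\ref{lip}) the maps $F_v$ are continuous, so they vanish on the limit. $\blacksquare$

\medskip
Fix such a collection and write $\varphi_e=\varphi_{h_e}$. This is an automorphism of $X_0$ over a neighborhood of $e\cap Y$. By (\ref{bch}), for every vertex $v\in Y$ we have
\begin{equation}\label{vertex}
\varphi_{e_1}^{\sigma_{v,e_1}}\circ\dots\circ\varphi_{e_k}^{\sigma_{v,e_k}}=id\quad\mbox{ over the interior of }P_v\,.
\end{equation}

\section{Modification of the canonical fibration}

\subsection{Construction of $X$}

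For every $b\in B$ choose a small open disc $U_b$ centered at $b$, in a chart if $b\in Y$ and in $D$ if $b\in S$. We require that $\Gamma\cap U_b$ be a union of radii (empty if $b\notin\Gamma$), and that $U_b$ contain no vertex other than $b$. For $b\in Y$ we also require that $\varphi_e$ be defined over $U_b$ for each edge $e$ through $b$, and that $U_b\subset P_b$ if $b$ is a vertex. Put
$$X_b=X_0|_{U_b}\ \mbox{ for }b\in Y\,,\qquad X_s=Z_s|_{U_s}\ \mbox{ for }s\in S\,.$$

We call the components of $U_b\setminus\Gamma$ {\it sectors}. To each sector $C$ we assign an isomorphism $g_{b,C}$ from $X_0$ to $X_b$, defined over a neighborhood of $\overline{C}\cap U_b\cap Y$. We do it so that
\begin{equation}\label{jump}
g_{b,C_{left}}=g_{b,C_{right}}\circ\varphi_e
\end{equation}
along each radius contained in an edge $e$, where $C_{left}$ and $C_{right}$ are the adjacent sectors to the left and to the right of $e$.

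For $b\in Y$ assign the identity to one sector, and define the others by (\ref{jump}), going counterclockwise around $b$. After a full turn we return to the identity. At a vertex this is (\ref{vertex}), and at an interior point of an edge we cross that edge once in each direction. For $b\in S$ assign $j_1$ to the sector $x<0$ and $j_2$ to the sector $x>0$. Then (\ref{jump}) is Proposition 1c).

Let $b\ne b'$ and $p\in U_b\cap U_{b'}$. The point $p$ is not a vertex. Let $C\subset U_b$ and $C'\subset U_{b'}$ be the sectors containing $p$ or, if $p$ lies on an edge, the sectors adjacent to $p$ from the same side. Near $p$ put
$$\tau_{b'b}=g_{b',C'}\circ g_{b,C}^{-1}\,.$$
By (\ref{jump}) the two sides of an edge give the same result. So we obtain an isomorphism $\tau_{b'b}$ from $X_b$ to $X_{b'}$ over $U_b\cap U_{b'}$. The cocycle condition is evident from the formula. By F1 the $X_b$ glue to a smooth analytic surface $X$ with a continuous map $\pi:X\to B$, such that $X|_{U_b}=X_b$. By Lemma 1 and Proposition 1b) the forms $\Omega_0$ and $\Omega_s$ glue to a nowhere vanishing form $\Omega$.

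The space $X$ is Hausdorff, because $B$ and all the $X_b$ are. The map $\pi$ is proper over each $U_b$, hence proper, and so $X$ is compact. Property a) of Theorem 1 holds at points of $S$ by Proposition 1a). It holds at points of $Y$ by F3, since the preimage of a small open rectangle is a product of two annuli.

\subsection{The induced $K$-affine structure}

For $p\in Y$ let $\g_p$ be the union of the $\g(P)$ over all small neighborhoods $P$ of $p$.

\begin{lmm}
Let $u$ be an invertible analytic function on $X_0$ over a neighborhood of $p$. Then near $p$ it can be written uniquely as $u=\mu\exp f$, where $\mu$ is a monomial and $f\in\g_p$.
\end{lmm}

{\it Proof.} The functions $p'\mapsto\log|u|_{p'}$ and $p'\mapsto\log|u^{-1}|_{p'}$ are convex and their sum is zero, so they are affine. If a term $\mu$ of $u$ has maximal norm at $p$, then the affine function $\log|\mu|$ lies below the first of them and touches it at $p$. Hence the two coincide. Different terms have different slopes, so there is only one such term. Thus $u=\mu(1+r)$, where $\|r\|_P<1$ for a small $P$. Write $\log(1+r)=a+f$ with $a\in K$, $|a|<1$ and $f\in\g(P)$, and absorb $\exp a$ into $\mu$.

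If a monomial equals $\exp f$ with $f\in\g_p$, then it has norm $1$ near $p$ and so is constant. Then $f$ is constant, and hence zero. This proves uniqueness. $\blacksquare$

\medskip
The space $X|_Y$ is covered by the pieces $X_b=X_0|_{U_b}$ with $b\in Y$, and $\Omega=\Omega_0$ on each of them. So all points of $Y$ are $\pi$-smooth, and the Constant Norm Assumption holds.

By Lemma 3, the germs of units of norm $1$ on such a piece are the functions $\lambda\exp f$ with $\lambda\in K$, $|\lambda|=1$ and $f\in\g_p$. Formula (\ref{pomega}) gives $p_\Omega(\lambda\exp f)=\lambda$. Hence the stalk of $\ker p_\Omega$ is $\exp\g_p$, and the map $\mu\exp f\mapsto\mu$ is an isomorphism
$$\pi_*({\cal O}_X^\times)/\ker p_\Omega\ \simeq\ \Aff_K\quad\mbox{ over }U_b\,.$$
It is compatible with $K^\times$ and with $\log|\cdot|$. For $b,b'\in Y$ the transition map $\tau_{b'b}$ is locally a finite composition of maps $\varphi_e^{\pm1}$. By Lemma 1 each of them preserves every coset $\mu\exp\g_p$. So these isomorphisms agree on overlaps, which proves c).

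Finally, suppose that a point $s\in S$ is $\pi$-smooth. Then over some neighborhood $U$ of $s$ there are units $u_1,u_2$ such that $(\log|u_1|,\log|u_2|)$ descends to an injective map $U\to\R^2$. By Lemma 3 its components are $\Z$-affine on $U\cap Y$. Their differentials therefore form a flat frame on a punctured neighborhood of $s$. This is impossible, since by (\ref{mono}) the linear monodromy around $s$ is non-trivial. This proves b) and completes the proof of Theorem 1. $\blacksquare$

\subsection{Remarks on the method}

The proof needs no rationality of the affine structure, no polarization and no discreteness of the valuation. The slopes of the edges and the shapes of the components of $B\setminus\Gamma$ play no role.

The Hamiltonians $h_e$ depend on the graph, and we claim no enumerative meaning for them, whereas the lines of [KS] and the walls of [GS] are designed to record holomorphic discs. The assumption on the residue field, which is a hypothesis of [KS, Theorem 5], enters our gluing maps through the exponential and Campbell--Hausdorff series. We do not treat the extension of the gluing to other characteristics indicated in [KS, Section 11.7].

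\vspace{5mm}

{\bf References}

\vspace{3mm}

[Be1] V.~Berkovich, {\it Spectral theory and analytic geometry over non-archimedean fields}, Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

\vspace{2mm}

[Be2] V.~Berkovich, {\it \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993), 5--161.

\vspace{2mm}

[CLM1] K.~Chan, N.~C.~Leung, Z.~N.~Ma, {\it Scattering diagrams from asymptotic analysis on Maurer-Cartan equations}, arXiv:1807.08145.

\vspace{2mm}

[CLM2] K.~Chan, N.~C.~Leung, Z.~N.~Ma, {\it Geometry of the Maurer-Cartan equation near degenerate Calabi-Yau varieties}, arXiv:1902.11174.

\vspace{2mm}

[FFR] S.~Felten, M.~Filip, H.~Ruddat, {\it Smoothing toroidal crossing spaces}, arXiv:1908.11235.

\vspace{2mm}

[Fr] R.~Friedman, {\it Global smoothings of varieties with normal crossings}, Ann. of Math. {\bf 118} (1983), 75--114.

\vspace{2mm}

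[Fu] K.~Fukaya, {\it Multivalued Morse theory, asymptotic analysis and mirror symmetry}, Proc. Sympos. Pure Math. {\bf 73} (2005), 205--278.

\vspace{2mm}

[Gr] M.~Gross, {\it Tropical geometry and mirror symmetry}, CBMS Regional Conference Series 114, Amer. Math. Soc., 2011.

\vspace{2mm}

[Gro] Y.~Groman, {\it Closed-string mirror reconstruction in dimension four}, arXiv:2611.41801.

\vspace{2mm}

[GS] M.~Gross, B.~Siebert, {\it From real affine geometry to complex geometry}, Ann. of Math. {\bf 174} (2011), 1301--1428, and arXiv:math/0703822.

\vspace{2mm}

[Ki] R.~Kiehl, {\it Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. {\bf 2} (1967), 256--273.

\vspace{2mm}

[KN] Y.~Kawamata, Y.~Namikawa, {\it Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties}, Invent. Math. {\bf 118} (1994), 395--409.

\vspace{2mm}

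[KS] M.~Kontsevich, Y.~Soibelman, {\it Affine structures and non-archimedean analytic spaces}, in {\it The unity of mathematics}, Progr. Math. 244, Birkh\"auser, 2006, 321--385, and arXiv:math/0406564.

\vspace{2mm}

[Se] J.-P.~Serre, {\it Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

\vspace{2mm}

[Tu] J.~Tu, {\it On the reconstruction problem in mirror symmetry}, Adv. Math. {\bf 256} (2014), 449--478.

\end{document}
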